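\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=1.1in, right=1.1in, top=1in, bottom=.9in]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\NN{\mathbb{N}}
\def\FF{\mathbb{F}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\wC}{\widetilde{C}}

\numberwithin{equation}{section}

\begin{document}

\title[Zeta functions of algebraic cycles]{Failure of $p$-adic meromorphy for\\ zeta functions of algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

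\maketitle

Let $V$ be a variety embedded in projective space over a finite field $\FF_q$ of characteristic $p$, and let $\irr_{r,d}(V)$ be the finite set of integral closed subschemes of $V$ of dimension $r$ and degree $d$. Wan \cite{wan_cycles} introduced the \textit{zeta function of $r$-cycles}
\[
    Z_r(V,T) := \prod_{d\geq 1}\Big(\frac{1}{1 - T^d}\Big)^{|\irr_{r,d}(V)|}.
\]
Let $A_r^+(V)$ be the monoid of effective $r$-cycles modulo rational equivalence. In 1992 Wan conjectured that \textit{if $A_r^+(V)$ is finitely generated, then $Z_r(V,T)$ is meromorphic on all of $\CC_p$} (see \cite{wan_cycles} and \cite[Sec. 7]{wan_pure}). For $r = 0$ this follows from Dwork's rationality theorem. We show that the conjecture is false, already for curves on the blow-up of the plane at one closed point. Throughout, varieties are geometrically integral and $|p|_p = 1/p$.

\begin{thm}
\label{thm main intro}
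For every prime power $q \geq 4$ there is a closed point $P$ of degree $16$ in $\PP^2$ over $\FF_q$ whose blow-up $X$ has the following properties.
\begin{enumerate}
    \item The monoid $A_1^+(X)$ is generated by the pullback $H$ of a line, the exceptional divisor $E$, and the class $C = 4H - E$.
    \item For every projective embedding of $X$, the series $Z_1(X,T)$ is meromorphic on the open disc $|T|_p < q^{2/\deg C}$ but not on the closed disc $|T|_p \leq q^{2/\deg C}$.
\end{enumerate}
\end{thm}

The obstruction comes from base $p$ digits. For $n\geq 1$ let $\beta(n)$ be the number of maximal blocks of zeros in the base $p$ expansion of $n$, and set $\beta(0) = 0$.

\begin{thm}
\label{thm digits intro}
On the surface $X$ of Theorem \ref{thm main intro} we have, for all $n \geq 0$,
\[
    h^0(X, H + nC) = 2n + 3 + \beta(n).
\]
\end{thm}

\begin{example}
Sections of $H + nC$ are forms of degree $4n + 1$ vanishing to order $n$ at the $16$ geometric points of $P$. Counting conditions predicts a space of dimension $2n + 3$. If $p = 2$ and $n = 10 = (1010)_2$, then the prediction is $23$ and the true dimension is $25$. If $n = 15 = (1111)_2$, then both are $33$.
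\end{example}

Our argument has a parallel in the work of Hyde \cite{hyde}, who computed the Euler characteristics of the spaces of real irreducible polynomials in any number of variables. He uses unique factorization to equate an Euler product over irreducibles with a sum over linear systems. After a suitable specialization, Lucas's theorem turns that sum into a series supported on the integers with restricted digits. A similar series arises for divisors on $X$, after a rescaling followed by reduction modulo $p$. The digits enter through the identity $(1 + u)^{p^k} = 1 + u^{p^k}$ behind Lucas's theorem, which we apply to transition functions. What survives is the sum of $T^n$ over the integers $n$ with no zero digit, and this series cannot be the reduction of a meromorphic function.

The geometry rests on the work of Totaro \cite{totaro}, who found the first nef line bundles that are not semi-ample on smooth surfaces over $\overline{\FF}_p$. The use of a curve with normal bundle of order $p$, the cup product description of the first obstruction, and its propagation by Frobenius are all his. His surfaces are blow-ups of $\PP^1\times\PP^1$ at twelve points. What we add is an example of Picard rank two over each $\FF_q$ with $q \geq 4$, which makes the effective monoid finitely generated, and the determination of every linear system on it.

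For divisors, Wan \cite{wan_cycles} proved meromorphy on the closed unit disc whenever the effective monoid is finitely generated. He proved the full conjecture when the class group has rank one, a case studied further by Wan and Haessig \cite{wan_haessig}. So Theorem \ref{thm main intro} has both the least possible dimension and the least possible rank. Haessig \cite{haessig_rank} studied higher rank under the hypothesis that $h^0(D' + nD)$ is eventually quasi-polynomial in $n$. He states that this hypothesis, and hence the conjecture, holds for all smooth surfaces with finitely generated effective monoid. Theorems \ref{thm main intro} and \ref{thm digits intro} show that this statement is incorrect. The faulty step is the first case in the proof of \cite[Thm. 5]{haessig_rank}, where a multiple of an effective divisor with negative semidefinite intersection form is asserted to have no fixed components. This fails for Totaro's curves and for $C$. The theorem of Cutkosky and Srinivas \cite{cutkosky_srinivas} on $h^0(nD)$ for surfaces over finite fields is not affected.

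From $X$ we obtain counterexamples for cycles of every positive dimension and codimension.

\begin{thm}
\label{thm all intro}
Let $q \geq 4$ and $1 \leq r < s$. There is a projective variety $V$ of dimension $s$ over $\FF_q$ such that $A_r^+(V)$ is finitely generated and $Z_r(V,T)$ is not meromorphic on $\CC_p$. If $r = s - 1$, one may take the smooth variety $V = X \times \PP^{s-2}$.
\end{thm}

For $r < s - 1$ we show that one of two explicit varieties is a counterexample. We do not determine which one, and only one of them is smooth.

Wan \cite{wan_heights} also conjectured that, when the monoid of effective divisor classes is finitely generated, the height zeta function of $\PP^m$ over the function field is $p$-adic meromorphic (see \cite{haessig_height, haessig_rank}). Proposition \ref{prop height} disproves this as well.

Finally, the conjecture for divisors becomes true if one assumes finite generation of the Cox ring rather than of its monoid of degrees.

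\begin{thm}
\label{thm cox intro}
If $V$ is a normal projective variety over $\FF_q$ with finitely generated Cox ring, then $Z_{\dim V - 1}(V,T)$ is meromorphic on $\CC_p$.
\end{thm}

This statement is a special case of \cite[Thm. 3]{haessig_rank}. We prove it because the argument given there relies on \cite[Lem. 1]{haessig_rank}, according to which $h^0(\sum x_iD_i)$ is a single quasi-polynomial once all $x_i$ are large. That fails on the blow-up of $\PP^2$ at a rational point, where $h^0(aE + b(H - E))$ is given by different polynomials for $a \geq b$ and for $a < b$.

\subsection{Organization}
Section \ref{sec zeta} gives one criterion for meromorphy and one against it, and proves Theorem \ref{thm cox intro}. Section \ref{sec quartic} constructs the point $P$ on a nodal quartic. Section \ref{sec digits} computes the linear systems on $X$, which proves Theorem \ref{thm digits intro}. Section \ref{sec conclusion} derives the counterexamples.

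\section{Zeta functions of divisors}
\label{sec zeta}

This section contains the $p$-adic analysis that we need. Let $V$ be a normal projective variety over $\FF_q$. Every effective divisor factors uniquely into prime divisors, and the effective divisors in a class $D$ are the rational points of a projective space. Hence, as in \cite{wan_cycles},
\begin{equation}
\label{eqn euler}
    Z_{\dim V - 1}(V,T) = \sum_{D} \frac{q^{h^0(D)} - 1}{q - 1}\,T^{\deg D},
\end{equation}
where $D$ runs over the divisor classes. For $V = \PP^n$, multiplying \eqref{eqn euler} by $1 - T$ gives Hyde's higher cyclotomic identity \cite{hyde} at $x = q$.

\begin{defn}
A series $F \in \CC_p[\![T]\!]$ is \textit{meromorphic} on a closed disc centered at $0$ if $G_1F = G_2$ for some series $G_1 \neq 0$ and $G_2$ converging on that disc. It is meromorphic on an open disc, or on $\CC_p$, if it is meromorphic on every closed disc centered at $0$ contained in it.
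\end{defn}

By Weierstrass factorization, the series meromorphic on $\CC_p$ are those which are quotients of entire series.

\begin{lemma}
\label{lem periodic}
If $F \in \ZZ[\![T]\!]$ is meromorphic on $|T|_p \leq 1$, then its coefficients are eventually periodic modulo $p$.
\end{lemma}

\begin{proof}
Write $G_1F = G_2$, scaled so that the largest coefficient of $G_1$ is a unit. Both $G_i$ then have integral coefficients tending to $0$. They reduce to polynomials over $\overline{\FF}_p$, and the reduction of $G_1$ is nonzero. So the coefficients of $F$ modulo $p$ eventually satisfy a linear recurrence over a finite field.
\end{proof}

Call $f \in \mathbb{Q}[x_1,\ldots,x_m]$ \textit{positive} if its coefficients are nonnegative and it takes integer values on $\NN^m$, where $0 \in \NN$. Positivity is preserved by products, by shifting a variable by a natural number, and by setting a variable equal to a natural number. The next lemma is a case of \cite[Thm. 8]{haessig_rank} which has a short proof.

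\begin{lemma}
\label{lem positive}
If $f$ is positive and $\ell_1,\ldots,\ell_m$ are positive integers, then $\sum_{x \in \NN^m} q^{f(x)}T^{\ell\cdot x}$ is meromorphic on $\CC_p$.
\end{lemma}

\begin{proof}
We induct on $m$, the case $m = 0$ being trivial. Suppose some $x_i$ occurs in no monomial of $f$ of degree at least $2$. Then it contributes a factor $(1 - q^aT^{\ell_i})^{-1}$ with $a \in \NN$, and the other factor is covered by induction.

Otherwise there is an $\epsilon > 0$ such that $f(x) \geq \epsilon M(\ell\cdot x)$ whenever all $x_i \geq M \geq 1$. Given $\sigma > 0$, choose an integer $M > \sigma/\epsilon$. The sum over the region where all $x_i \geq M$ converges on $|T|_p \leq q^\sigma$. The rest of $\NN^m$ is the disjoint union of the sets
\begin{equation}
\label{eqn slabs}
    \{x \in \NN^m : x_i = t \text{ and } x_j \geq M \text{ for } j < i\}, \qquad 1 \leq i \leq m,\quad 0 \leq t < M,
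\end{equation}
and the induction hypothesis applies to each of them.
\end{proof}

The Cox ring of $V$ is an $\FF_q$-algebra $R$ graded by the class group $\Gamma$, with $R_D \cong H^0(V,D)$. The proof below uses the chamber decomposition familiar from Hu and Keel \cite{hu_keel}.

\begin{proof}[Proof of Theorem \ref{thm cox intro}]
Write $R$ as a graded quotient of $S = \FF_q[z_1,\ldots,z_w]$, where the grading assigns to $z_j$ a nonzero effective class $\gamma_j$. These classes generate $\Gamma$. For $J \subseteq \{1,\ldots,w\}$ let $K_J \subseteq \Gamma\otimes\RR$ be the cone spanned by the $\gamma_j$ with $j \in J$, and let $K$ be the cone spanned by all of them. Choose a rational simplicial fan with support $K$ such that every $K_J$ is a union of its cones. For each ray choose a class $g \in \Gamma$ spanning it. We take $g$ so divisible that, whenever the ray lies in $K_J$, it is the class of a monomial in the $z_j$ with $j \in J$.

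An \textit{orthant} is a set $\gamma + \NN g_1 + \cdots + \NN g_m$, where $\gamma \in \Gamma$ and $g_1,\ldots,g_m$ are the chosen classes for the rays of one cone of the fan. The classes with image in $K$ form a finite disjoint union of orthants. By \eqref{eqn euler} and Lemma \ref{lem positive}, it is enough to partition each orthant into finitely many orthants on which $h^0$ is a positive polynomial in the coordinates. We induct on $m$.

Put
\[
    S' = \bigoplus_{x \in \NN^m} S_{x\cdot g}, \qquad R' = \bigoplus_{x\in\NN^m} R_{\gamma + x\cdot g}.
\]
By the lemmas of Gordan and Dickson, $S'$ is a finitely generated algebra and $R'$ is a finite $S'$-module. We claim that $S'$ is finite over the subalgebra generated by $S_{g_1},\ldots,S_{g_m}$. Let $\mu$ be a monomial of class $x\cdot g$ with $x_i > 0$, and let $J$ index the variables in $\mu$. The cone $K_J$ contains $x\cdot g$, so it contains the smallest cone of the fan through that point, and hence $g_i$. Thus some monomial $\mu' \in S_{g_i}$ divides a power of $\mu$, and the quotient lies in $S'$. It follows that $S'/(S_{g_1},\ldots,S_{g_m})$ is finite dimensional. The graded Nakayama lemma proves the claim.

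So $R'$ is a finite $\NN^m$-graded module over a polynomial ring in which the degree of each variable is a standard basis vector. Passing to an initial submodule in a presentation gives a Stanley decomposition: as a graded vector space, $R'$ is a finite direct sum of shifted polynomial rings on subsets of the variables. Consider a summand shifted by $a \in \NN^m$, with $n_i$ variables in direction $i$. If $x_i > a_i$ for all $i$, its dimension in degree $x$ is
\[
    \prod_{i=1}^m \binom{x_i - a_i + n_i - 1}{n_i - 1},
\]
or $0$ if some $n_i = 0$. Therefore, for large $M$, the function $h^0$ is a positive polynomial on the orthant where all $x_i \geq M$. The complement is the union of the sets \eqref{eqn slabs}, which are orthants of smaller dimension.
\end{proof}

\section{A quartic with normal bundle of order \texorpdfstring{$p$}{p}}
\label{sec quartic}

We now construct the surface $X$. Assume from here on that $q \geq 4$. All objects are defined over $\FF_q$.

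\begin{lemma}
\label{lem quartic}
There is a plane quartic $C$ with exactly two singular points, both nodes with rational branches, whose normalization $\nu:\wC \to C$ is an elliptic curve with $q$ rational points. The group $\Pic^0(C)$ has order $q(q-1)^2$. It contains an element $\eta$ of order $p$, and $\nu^*\eta$ is nontrivial.
\end{lemma}

\begin{proof}
Every integer prime to $p$ of absolute value at most $2\sqrt{q}$ is the trace of Frobenius of an elliptic curve \cite[Thm. 4.1]{waterhouse}. Let $\wC$ have trace $1$. Then $\wC(\FF_q)$ is a $p$-group of order $q$, so it is cyclic. Let $a_1, a_2, b_1, b_2$ be the points $0, 2, 1, 3$ of this group. They are distinct, and the divisors $a_1 + a_2$ and $b_1 + b_2$ are not linearly equivalent.

Choose functions $x$ and $y$ with these polar divisors. We have $y \notin \FF_q(x)$, since otherwise $b_1 + b_2$ would be a fiber of $x$. So $[x:y:1]$ maps $\wC$ birationally onto a quartic $C$. It sends both $a_i$ to $[1:0:0]$ and both $b_i$ to $[0:1:0]$. The arithmetic genus of $C$ is $3$, so these two points are nodes and there are no other singularities. The remaining assertions follow from the exact sequence
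\[
    1 \longrightarrow (\FF_q^\times)^2 \longrightarrow \Pic(C) \xrightarrow{\ \nu^*\ } \Pic(\wC) \longrightarrow 0. \qedhere
\]
\end{proof}

Fix $C$ and $\eta$. We will use that $\omega_C \cong \OO_C(1)$, and that a nonzero section of a degree zero line bundle on $C$ vanishes nowhere.

\begin{lemma}
\label{lem frobenius}
For every $k \geq 1$, the $p^k$th power map $H^1(C,\eta^{-1}) \to H^1(C,\eta^{-p^k})$ is injective.
\end{lemma}

\begin{proof}
For each $j$ there is an exact sequence
\[
    0 \to \eta^{-j} \to \nu_*\nu^*\eta^{-j} \to \mathcal{Q}_j \to 0,
\]
where $\mathcal{Q}_j$ is the sum of the fibers of $\eta^{-j}$ at the two nodes. Let $\delta_j: H^0(\mathcal{Q}_j) \to H^1(\eta^{-j})$ be the connecting map. A nontrivial line bundle of degree zero on an elliptic curve has no cohomology, so $\delta_1$ is bijective. Since $\eta^{-p^k}$ is trivial and $H^0(\OO_C) = H^0(\OO_{\wC})$, the map $\delta_{p^k}$ is injective. Raising to the power $p^k$ is additive. It maps the sequence for $j = 1$ to the sequence for $j = p^k$, and it is injective on $\mathcal{Q}_1$. The lemma follows.
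\end{proof}

Let $\mathcal{M} := \OO_C(4)\otimes\eta^{-1}$. This line bundle has degree $16$, so $h^0(\mathcal{M}) = 14$. Suppose the divisor of $f \in H^0(\mathcal{M})$ is a closed point $P$ in the smooth locus of $C$. Let $X$ be the blow-up of $\PP^2$ at $P$. The strict transform of $C$ maps isomorphically to $C$, and we also denote it by $C$. Put $L := \OO_X(C)$ and let $I$ be the ideal sheaf of $C$ in $X$. We write $mC$ also for the subscheme defined by $I^m$. Then
\[
    L|_C \cong \OO_C(4)(-P) \cong \eta.
\]
The next lemma adapts \cite[Lems. 6.2, 6.3]{totaro} to our singular curve.

\begin{lemma}
\label{lem obstruction}
There is a subspace $U \subseteq H^0(\mathcal{M})$ of dimension $12$ such that, for $f$ as above with $f \notin U$, the line bundle $L^p$ is nontrivial on $2C$.
\end{lemma}

\begin{proof}
Let $g_{ij}$ be transition functions for $\eta$, and write $g_{ij}^p = v_i/v_j$ with units $v_i$. The forms $dv_i/v_i$ glue to a section $\theta \in H^0(C,\Omega_C)$. Other choices change the $v_i$ by $p$th powers and a common constant, so $\theta$ depends only on $\eta$. If $\theta$ vanished at the generic point, then each $v_i$ would be a $p$th power in the function field, and the $p$th roots would trivialize $\nu^*\eta$. Thus $\theta$ is generically nonzero.

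Since $C$ is a reduced local complete intersection, its conormal sequences are exact:
\begin{gather}
\label{eqn conormal plane}
    0 \to \OO_C(-4) \to \Omega_{\PP^2}|_C \to \Omega_C \to 0,\\
\label{eqn conormal X}
    0 \to \eta^{-1} \to \Omega_X|_C \to \Omega_C \to 0.
\end{gather}
Let $\xi \in H^1(\OO_C(-4))$ be the image of $\theta$ under the connecting map of \eqref{eqn conormal plane}. Define $U$ to be the kernel of
\begin{equation}
\label{eqn cup}
    H^0(\mathcal{M}) \to H^1(\eta^{-1}), \qquad f \mapsto f\xi.
\end{equation}

Pullback of forms maps \eqref{eqn conormal plane} to \eqref{eqn conormal X}. It is the identity on the right. On the left it is multiplication by the equation of $E$ restricted to $C$, that is, by $f$ up to a scalar. So $\theta$ lifts to $H^0(\Omega_X|_C)$ only if $f \in U$. Now suppose $L^p$ is trivial on $2C$. If $G_{ij}$ are transition functions for $L$ near $C$, then on a fine enough cover $G_{ij}^p \equiv \tilde v_i/\tilde v_j \bmod I^2$ for some units $\tilde v_i$. Since $d(I^2) \subseteq I\,\Omega_X$, the forms $d\tilde v_i/\tilde v_i$ glue to a section of $\Omega_X|_C$ lifting $\theta$. Hence $f \in U$.

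As $h^1(\eta^{-1}) = 2$, it remains to prove that \eqref{eqn cup} is surjective. If it is not, Serre duality gives a nonzero $\sigma \in H^0(\OO_C(1)\otimes\eta)$ with $\sigma f\xi = 0$ in $H^1(\omega_C)$ for all $f \in H^0(\mathcal{M})$. The space $H^0(\mathcal{M})$ is dual to $H^1(\OO_C(-3)\otimes\eta)$, so $\sigma\xi = 0$. Twisting \eqref{eqn conormal plane} by $\OO_C(1)\otimes\eta$, we see that $\sigma\theta$ lifts to a section of $\Omega_{\PP^2}(1)|_C\otimes\eta$. By the Euler sequence this sheaf embeds in $\eta^{\oplus 3}$, which has no nonzero sections. So $\sigma\theta = 0$, contrary to the fact that both factors are generically nonzero.
\end{proof}

\begin{thm}
\label{thm existence}
There is a closed point $P$ of degree $16$ in the smooth locus of $C$ such that, on the blow-up $X$, we have $L|_C \cong \eta$ and $L^p$ is nontrivial on $2C$.
\end{thm}

\begin{proof}
The nonzero elements of $U$ define fewer than $q^{12}/(q-1)$ divisors. By Lemma \ref{lem obstruction}, it suffices to find at least that many closed points in the smooth locus $C^\circ$ with class $\mathcal{M}$.

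Let $\mathfrak{m} = a_1 + a_2 + b_1 + b_2$, so that $C^\circ = \wC\setminus\mathfrak{m}$. The group $\Pic(C)$ is a quotient of the ray class group of $\wC$ modulo $\mathfrak{m}$. Put $J = \Pic^0(C)$, and extend the characters of $J$ to $\Pic(C)$ by making them trivial on a fixed class of degree one. For $y \in C^\circ(\FF_{q^{16}})$ lying over the closed point $x$, let $[y] \in \Pic(C)$ be the class of $(16/\deg x)\,x$.

If $\chi$ is a nontrivial character of $J$, then by Weil's theorem \cite[Ch. 9]{rosen} its $L$-function on $C^\circ$ is a polynomial of degree at most $2g(\wC) - 2 + \deg\mathfrak{m} = 4$, with inverse roots of absolute value at most $\sqrt{q}$. Hence
\[
    \Big|\sum_{y} \chi([y])\Big| \leq 4q^8, \qquad\text{while}\qquad |C^\circ(\FF_{q^{16}})| \geq q^{16} - 2q^8 - 3.
\]
By orthogonality, at least $q^{16}/|J| - 4q^8$ points $y$ satisfy $[y] = \mathcal{M}$. At most $(q^4 + 1)^2 \leq 2q^8$ of them are defined over $\FF_{q^8}$. So the number of closed points of class $\mathcal{M}$ is at least
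\[
    \frac{1}{16}\Big(\frac{q^{15}}{(q-1)^2} - 6q^8\Big).
\]
This exceeds $q^{12}/(q-1)$ exactly when $q^4(q^3 - 16q + 16) > 6(q-1)^2$. That holds for $q \geq 4$, because then $q^3 - 16q + 16 \geq 16$.
\end{proof}

\section{Linear systems and base \texorpdfstring{$p$}{p} digits}
\label{sec digits}

Fix $P$ as in Theorem \ref{thm existence}. Our aim is to compute $h^0(D)$ for every class $D$ on $X$. Because $P$ is a single closed point,
\[
    \Pic(X) = \ZZ H \oplus \ZZ E = \ZZ H \oplus \ZZ C, \qquad C = 4H - E, \qquad K_X = H - C,
\]
with $H^2 = 1$, $H\cdot C = 4$ and $C^2 = 0$. In particular $H$ and $C$ are nef.

Let $N_m$ be the order of $L$ in $\Pic(mC)$. Let $\lambda(t)$ be the number of base $p$ digits of $t$, with $\lambda(0) = 0$. We will prove that
\begin{equation}
\label{eqn order}
    N_{t+1} = p^{\lambda(t) + 1} \qquad \text{for all } t \geq 0.
\end{equation}
We first record how this formula produces the function $\beta$.

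\begin{lemma}
\label{lem blocks}
If \eqref{eqn order} holds for all $t \leq n$, then $h^0(\OO_{(n+1)C}) = 1 + \beta(n)$.
\end{lemma}

\begin{proof}
Filter $H^0(\OO_{(n+1)C})$ by the subspaces $H^0(I^{n-t}/I^{n+1})$ for $0 \leq t \leq n$. The sheaf $I^{n-t}/I^{n+1}$ is the restriction of $L^{t-n}$ to $(t+1)C$, and the corresponding graded piece is the image of its sections in $H^0(C,\eta^{t-n})$. A section with nonzero image vanishes nowhere. So the graded piece has dimension $1$ if $L^{t-n}$ is trivial on $(t+1)C$, and dimension $0$ otherwise. Therefore
\[
    h^0(\OO_{(n+1)C}) = \#\{0 \leq t \leq n : n \equiv t \bmod p^{\lambda(t)+1}\}.
\]

Write $n = \sum_{i\geq 0} n_ip^i$ in base $p$. If $t$ is counted and $\lambda(t) = k$, then $t$ is the least residue of $n$ modulo $p^{k+1}$. That residue has exactly $k$ digits if and only if $n_k = 0$ and either $k = 0$ or $n_{k-1} \neq 0$. Such $k$ are the lowest positions of the maximal blocks of zeros in the infinite sequence $n_0, n_1, \ldots$. There are $\beta(n)$ finite blocks and one infinite block.
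\end{proof}

The induction in the next proof is that of \cite[Lem. 5.2]{totaro}.

\begin{prop}
\label{prop order}
Formula \eqref{eqn order} holds.
\end{prop}

\begin{proof}
Since $L^p$ is trivial on $C$, it has transition functions $1 + u_{ij}$ near $C$ with $u_{ij} \in I$. Modulo $I^2$ the $u_{ij}$ define a class $u \in H^1(C,\eta^{-1})$. We have $u \neq 0$ because $L^p$ is nontrivial on $2C$. For $k \geq 0$, the line bundle $L^{p^{k+1}}$ has transition functions
\[
    (1 + u_{ij})^{p^k} = 1 + u_{ij}^{p^k}.
\]
So $L^{p^{k+1}}$ is trivial on $p^kC$. Its class on $(p^k + 1)C$ is the image of $u^{p^k}$ under the last map in the exact sequence
\begin{equation}
\label{eqn pic}
    H^0(\OO_{(p^k+1)C}^\times) \to H^0(\OO_{p^kC}^\times) \to H^1(C,\eta^{-p^k}) \to \Pic((p^k+1)C).
\end{equation}

We prove \eqref{eqn order} for $t < p^k$ by induction on $k$. For $k = 0$ it says that $\eta$ has order $p$. Assume it for $t < p^k$. As $\beta(p^k - 1) = 0$, Lemma \ref{lem blocks} shows that every function on $p^kC$ is constant. Thus the first map in \eqref{eqn pic} is surjective and the last is injective. By Lemma \ref{lem frobenius} we have $u^{p^k} \neq 0$, so $L^{p^{k+1}}$ is nontrivial on $(p^k + 1)C$. On the other hand, $L^{p^{k+2}}$ is trivial on $p^{k+1}C$. Hence $N_{t+1} = p^{k+2}$ for $p^k \leq t < p^{k+1}$.
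\end{proof}

The following contains Theorem \ref{thm digits intro} and part (1) of Theorem \ref{thm main intro}.

\begin{thm}
\label{thm digits}
The effective classes on $X$ are the classes $aH + nC$ with $a, n \geq 0$ and the classes $bH + mE$ with $b \geq 0$ and $m \geq 1$. For these, $h^0(bH + mE) = \binom{b+2}{2}$ and
\[
    h^0(aH + nC) =
    \begin{cases}
        1 & \text{if } a = 0,\\
        2n + 3 + \beta(n) & \text{if } a = 1,\\
        \binom{a+2}{2} + (4a - 2)n & \text{if } a \geq 2.
    \end{cases}
\]
\end{thm}

\begin{proof}
The listed classes are effective. Conversely, let $D = aH + nC$ be effective. Then $4a = D\cdot C \geq 0$ and $a + 4n = D\cdot H \geq 0$. If $n < 0$, then $D = (a + 4n)H + |n|E$. So $D$ is on the list. Pushing forward to $\PP^2$ gives the formula for $h^0(bH + mE)$, and also $H^1(X,aH) = 0$ for all $a$.

Let $a = 0$ and $n \geq 1$. A section of $L^n$ that does not vanish identically on $C$ would trivialize $L^n$ on every $mC$. This is impossible because $N_m$ is unbounded. Thus $h^0(nC) = h^0((n-1)C)$, and by induction this is $1$.

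Let $a \geq 2$. The line bundle $\OO_C(a)\otimes\eta^n$ has degree $4a > 4$, so it has $h^1 = 0$ and $h^0 = 4a - 2$. From the sequence
\[
    0 \to \OO_X(aH + (n-1)C) \to \OO_X(aH + nC) \to \OO_C(a)\otimes\eta^n \to 0
\]
we obtain $H^1(X, aH + nC) = 0$ and the stated formula, by induction on $n$.

Finally let $a = 1$, so that $H + nC = K_X + (n+1)C$. Riemann--Roch gives $\chi(H + nC) = 2n + 3$. By Serre duality $h^2(H + nC) = 0$ and $h^1(H + nC) = h^1(X, I^{n+1})$. Since $H^1(X,\OO_X) = 0$, the last number is $h^0(\OO_{(n+1)C}) - 1$. This equals $\beta(n)$ by Lemma \ref{lem blocks} and Proposition \ref{prop order}.
\end{proof}

\begin{remark}
For $p = 2$, the number $\beta(n)$ can be read from the balanced binary expansion used in \cite{hyde}. If $n$ is an alternating sum of $2m$ decreasing powers of $2$, then $\beta(n) = m$ for even $n$ and $\beta(n) = m - 1$ for odd $n$.
\end{remark}

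\section{Conclusion}
\label{sec conclusion}

It remains to substitute Theorem \ref{thm digits} into \eqref{eqn euler}. Let $\deg: \Pic(X) \to \ZZ$ be any homomorphism that is positive on nonzero effective classes, and put $c = \deg C$. For $Q = q^e$ with $e \geq 1$, define
\[
    Z(Q;T) := \sum_{D \in A_1^+(X)} \frac{Q^{h^0(D)} - 1}{Q - 1}\,T^{\deg D}, \qquad B_Q(T) := \sum_{n\geq 0} Q^{\beta(n)}T^n.
\]
If $\deg$ comes from a projective embedding, then $Z(q;T) = Z_1(X,T)$. So the next result completes the proof of Theorem \ref{thm main intro}.

\begin{thm}
\label{thm main}
The series
\[
    (Q-1)Z(Q;T) - Q^3\,T^{\deg H}B_Q(Q^2T^c)
\]
is meromorphic on $\CC_p$. Both $B_Q(Q^2T^c)$ and $Z(Q;T)$ are meromorphic on $|T|_p < Q^{2/c}$, and neither is meromorphic on $|T|_p \leq Q^{2/c}$.
\end{thm}

\begin{proof}
By Theorem \ref{thm digits}, the monoid $A_1^+(X)$ is the disjoint union of the four families
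\begin{equation}
\label{eqn families}
    H + nC, \qquad nC, \qquad (a+2)H + nC, \qquad bH + (m+1)E,
\end{equation}
with all parameters in $\NN$. In particular $\sum_D T^{\deg D}$ is rational. The first family contributes $Q^3T^{\deg H}B_Q(Q^2T^c)$ to $\sum_D Q^{h^0(D)}T^{\deg D}$. On the other three, $h^0$ is given by the positive polynomials
\[
    1, \qquad \binom{a+4}{2} + (4a + 6)n, \qquad \binom{b+2}{2}.
\]
Lemma \ref{lem positive} now gives the first assertion.

The series $B_Q$ has integer coefficients, so $B_Q(Q^2T^c)$ converges for $|T|_p < Q^{2/c}$. Suppose it were meromorphic on the closed disc. Rescaling $T$ by a $c$th root of $Q^{-2}$ would make $B_Q(T^c)$ meromorphic on $|T|_p \leq 1$. But
\[
    B_Q(T^c) \equiv \sum_{\beta(n) = 0} T^{cn} \mod p.
\]
For every $k \geq 1$ we have $\beta(p^k - 1) = 0$, whereas $\beta(n) > 0$ for $p^k \leq n < p^k + p^{k-1}$. So the reduction has infinite support with arbitrarily long gaps. This contradicts Lemma \ref{lem periodic}.
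\end{proof}

\begin{remark}
A surface $X$ over $\FF_4$ or $\FF_9$ may be regarded as a scheme over the prime field, which replaces $T$ by $T^2$. This gives smooth integral projective counterexamples over $\FF_2$ and $\FF_3$, although they are not geometrically connected.
\end{remark}

Next we treat heights. Let $K = \FF_q(X)$. For $y = [y_0:\cdots:y_m] \in \PP^m(K)$ let $D_y = -\inf_i \mathrm{div}(y_i)$, the infimum being over the nonzero coordinates. The \textit{height zeta function} of $\PP^m$ over $K$ is $Z_{\mathrm{ht}}(T) := \sum_y T^{\deg D_y}$.

\begin{prop}
\label{prop height}
For every $m \geq 1$, the series $Z_{\mathrm{ht}}(T)$ is not meromorphic on $|T|_p \leq q^{2/c}$.
\end{prop}

\begin{proof}
A nonzero $(m+1)$-tuple of sections of a class $D$, up to scalars, is the same as a point $y \in \PP^m(K)$ together with an effective divisor in the class $D - D_y$. With $Q = q^{m+1}$ this gives
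\[
    Z_{\mathrm{ht}}(T)\,Z(q;T) = \frac{Q-1}{q-1}\,Z(Q;T).
\]
By Theorem \ref{thm main}, the right side is meromorphic on $|T|_p \leq q^{2/c}$ and $Z(q;T)$ is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm all intro}]
We first show that the zeta function of divisors of $Y = X \times \PP^k$ is not meromorphic, where $k = r - 1$ and the embedding is arbitrary. We may assume $k \geq 1$. The effective classes on $Y$ are the pairs $(D,j) \in A_1^+(X)\times\NN$, so they form a finitely generated monoid. We have
\[
    h^0(D,j) = h^0(D)\binom{j+k}{k}, \qquad \deg(D,j) = \deg D + c'j,
\]
where $\deg D$ is now the degree of $D \times \PP^k$ and $c' > 0$. Lemma \ref{lem positive} applies to the last three families in \eqref{eqn families}. Thus $(q-1)Z_r(Y,T)$ differs by a meromorphic function from
\[
    T^{\deg H}\sum_{j,n\geq 0} q^{(2n + 3 + \beta(n))\binom{j+k}{k}}\,T^{cn + c'j}.
\]
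The terms of the sum with $j = 0$ give $q^3B_q(q^2T^c)$, which is not meromorphic on the disc $|T|_p \leq q^{2/c}$. We check that the terms with $j \geq 1$ give a meromorphic function on this disc. For each of the finitely many $n < 2c'/c$, the sum over $j$ is meromorphic by Lemma \ref{lem positive}. If $n \geq 2c'/c$, then on the disc the $(j,n)$ term has absolute value at most
\[
    q^{-(2n+3)(j+1) + 2n + 2c'j/c} \leq q^{-j(n+3)},
\]
so these terms have a convergent sum. This settles the case $r = s - 1$.

Now suppose $l := s - r - 1 \geq 1$. Let $\Pi$ be the projective variety obtained from $\PP^l$ by identifying two rational points. Put $W = Y \times \PP^l$ and $W' = Y \times \Pi$, both of dimension $s$. Embed $W'$ by a product of very ample line bundles, and embed $W$ by its pullback. The finite map $W \to W'$ sends two copies of $Y$ isomorphically onto one, and it is an isomorphism elsewhere. Comparing Euler products gives
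\[
    Z_r(W,T) = Z_r(W',T)\,Z_r(Y,T).
\]
Since $Z_r(Y,T)$ is not meromorphic, at least one of $Z_r(W,T)$ and $Z_r(W',T)$ is not.

It remains to see that both effective monoids are finitely generated. Let $G$ be the split torus acting on $\PP^k\times\PP^l$. Taking successive limits under the coordinate one-parameter subgroups shows that every effective cycle on $W$ is rationally equivalent to an effective $G$-invariant cycle. The components of such a cycle have the form $X' \times \Lambda$, with $X' \subseteq X$ integral and $\Lambda$ one of the finitely many orbit closures. Hence $A_r^+(W)$ is generated by finitely many homomorphic images of $A_0^+(X)$, $A_1^+(X)$ and $A_2^+(X)$. The middle monoid is finitely generated. The other two are isomorphic to $\NN$, because $\mathrm{CH}_0(X) \cong \mathrm{CH}_0(\PP^2) \cong \ZZ$ and $X$ is integral. So $A_r^+(W)$ is finitely generated. Every integral subscheme of $W'$ is the birational image of one in $W$, so $A_r^+(W')$ is a quotient of $A_r^+(W)$.
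\end{proof}

Our results leave open whether $Z_r(\PP^s,T)$ is meromorphic for $0 < r < s - 1$. For divisors, Theorems \ref{thm main intro} and \ref{thm cox intro} suggest a sharper question. If a smooth surface has finitely generated effective monoid and meromorphic zeta function of curves, must its Cox ring be finitely generated?

\begin{thebibliography}{99}

\bibitem{cutkosky_srinivas}
S. D. Cutkosky and V. Srinivas, \emph{On a problem of Zariski on dimensions of linear systems}, Ann. of Math. (2) \textbf{137} (1993), 531--559.

\bibitem{haessig_height}
C. D. Haessig, \emph{On the $p$-adic meromorphy of the function field height zeta function}, arXiv:0704.3410.

\bibitem{haessig_rank}
C. D. Haessig, \emph{On the zeta function of divisors for projective varieties with higher rank divisor class group}, arXiv:0803.3355. Numbering refers to the arXiv version.

\bibitem{hu_keel}
Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

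\bibitem{hyde}
T. Hyde, \emph{Euler characteristic of the space of real multivariate irreducible polynomials}, arXiv preprint, November 2020.

\bibitem{rosen}
M. Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics 210, Springer, 2002.

\bibitem{totaro}
B. Totaro, \emph{Moving codimension-one subvarieties over finite fields}, Amer. J. Math. \textbf{131} (2009), 1815--1833. Numbering refers to arXiv:0712.2049.

\bibitem{wan_cycles}
D. Wan, \emph{Zeta functions of algebraic cycles over finite fields}, Manuscripta Math. \textbf{74} (1992), 413--444.

\bibitem{wan_heights}
D. Wan, \emph{Heights and zeta functions in function fields}, in The arithmetic of function fields, de Gruyter, 1992, 455--463.

\bibitem{wan_pure}
D. Wan, \emph{Pure $L$-functions from algebraic geometry over finite fields}, arXiv:math/0006235.

\bibitem{wan_haessig}
D. Wan and C. D. Haessig, \emph{On the $p$-adic Riemann hypothesis for the zeta function of divisors}, J. Number Theory \textbf{104} (2004), 335--352.

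\bibitem{waterhouse}
W. C. Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 521--560.

\end{thebibliography}

\end{document}
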